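\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QL}{\mathcal{Q}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\div}{\mathrm{div}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{A slicing formula for Quantum Limits on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Humbert, Privat and Tr\'elat proved that, when the spectrum of a product has minimal multiplicities, full support and absolute continuity of quantum limits pass from the factors to the product, and that no quantum limit charges a periodic geodesic. We deduce these three results, in a few lines each, from one formula whose proof uses only the Fubini theorem and weak compactness. Their boundedness assumption on eigenfunctions is not needed. We also show that, for non-elliptic operators, their statement on periodic curves is false without an additional hypothesis, and we prove it under that hypothesis.
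\end{abstract}

\section{Introduction and main results}

\subsection{Setting}
For a compact metric space $X$, we write $\Prob(X)$ for the set of Borel probability measures on $X$. With the weak topology, it is compact and metrizable (see \cite{Billingsley}).

Let $M$ be a compact metric space, for instance a compact manifold, and let $\rho\in\Prob(M)$. Let $\triangle$ be a self-adjoint operator on $L^2(M,\rho)$ with compact resolvent, whose eigenvalues tend to $+\infty$. To each nonzero $\phi\in L^2(M,\rho)$ we attach the probability measure
$$
\mu_\phi=\Vert\phi\Vert^{-2}\,\vert\phi\vert^2\rho .
$$
A \emph{local Quantum Limit} (local QL) is a weak limit of measures $\mu_{\phi_n}$, where the $\phi_n$ are normalized eigenfunctions with eigenvalues tending to $+\infty$. The local QLs form a nonempty compact set $\QL(M)$.

Suppose that $M$ is a closed manifold and that $\rho$ is a smooth positive density. A \emph{microlocal QL} is a probability measure $\tilde\mu$ on $S^*M=(T^*M\setminus 0)/(0,+\infty)$ such that, along such a sequence, $\langle B\phi_n,\phi_n\rangle\to\tilde\mu(b)$ for every classical pseudodifferential operator $B$ of order $0$ with principal symbol $b$. The local QLs are exactly the images of the microlocal ones under the projection $\pi:S^*M\to M$.

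\medskip

Consider now two triples $(M_\ell,\rho_\ell,\triangle_\ell)$, $\ell=1,2$, as in the second paragraph. Let $\lambda^\ell_1<\lambda^\ell_2<\cdots$ be the distinct eigenvalues of $\triangle_\ell$ and let $E^\ell_1,E^\ell_2,\ldots$ be its eigenspaces, which are finite-dimensional. We study the QLs of
$$
M=M_1\times M_2,\qquad \rho=\rho_1\otimes\rho_2,\qquad \triangle=\triangle_1\otimes\mathrm{id}+\mathrm{id}\otimes\triangle_2 .
$$

\subsection{Main results}
The following two assumptions are taken from \cite{HPT}.
\begin{enumerate}[label=$\bf (UC)$,leftmargin=1.5cm]
\item\label{UC} (Unique continuation) For $\ell=1,2$, every eigenfunction of $\triangle_\ell$ is nonzero $\rho_\ell$-almost everywhere.
\end{enumerate}
\begin{enumerate}[label=$\bf (MM)$,leftmargin=1.5cm,topsep=0cm]
\item\label{MM} (Minimal multiplicity) The numbers $\lambda^1_i+\lambda^2_j$ are pairwise distinct. Equivalently, the eigenspaces of $\triangle$ are the spaces $E^1_i\otimes E^2_j$.
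\end{enumerate}

\begin{theorem}\label{thm1}
Assume \ref{MM}.
\begin{enumerate}[label=(\roman*)]
\item\label{i} If \ref{UC} holds and all local QLs of $M_1$ and of $M_2$ have full support, then so do all local QLs of $M$.\footnote{It follows that $\inf_{\mu\in\QL(M)}\mu(\omega)>0$ for each nonempty open set $\omega$, since $\mu\mapsto\mu(\omega)$ is lower semicontinuous on the compact set $\QL(M)$.}
\item\label{ii} If, for $\ell=1,2$, all local QLs of $M_\ell$ are absolutely continuous with respect to $\rho_\ell$, then all local QLs of $M$ are absolutely continuous with respect to $\rho$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1]{HPT}, the main result of that paper, with one hypothesis fewer (see Section \ref{sec_assumptions}).

\medskip

In the second theorem, $M_\ell$ is a closed manifold of positive dimension, $\rho_\ell$ is a smooth positive density, and $\triangle_\ell$ is a self-adjoint extension of a differential operator with smooth coefficients. The two operators have the same order $d\geq 1$, and their principal symbols $h_\ell\geq 0$ are regarded as functions on $T^*M$. The principal symbol of $\triangle$ is $h=h_1+h_2$. In the \emph{Riemannian case}, $\triangle_\ell$ is the Laplace--Beltrami operator and $\rho_\ell$ is the normalized volume.

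The flows of the Hamiltonian vector fields $\vec h$, $\vec h_1$ and $\vec h_2$ are called the \emph{Hamiltonian}, \emph{horizontal} and \emph{vertical} flows. They preserve $h_1$ and $h_2$. They fix every point of the characteristic set $\Sigma=\{h=0\}$, where $h_1$ and $h_2$ are minimal. As in \cite{HPT}, we identify $S^*M$ with the disjoint union of $\{h=1\}$ and of $S\Sigma=(\Sigma\setminus 0)/(0,+\infty)$, so that the three flows act on $S^*M$. Invariance under a possibly incomplete flow $\Phi_t$ means that $\tilde\mu(\Phi_t(A))=\tilde\mu(A)$ for each Borel set $A$ on which $\Phi_t$ is defined. We shall refer to the following property.
\begin{enumerate}[label=$\bf (NA)$,leftmargin=1.5cm]
\item\label{NA} (No atoms) For $\ell=1,2$, no local QL of $M_\ell$ has an atom.
\end{enumerate}

\begin{theorem}\label{thm2}
Every microlocal QL $\tilde\mu$ of $\triangle$ is invariant under the Hamiltonian flow. Assume \ref{MM} and set $\mu=\pi_*\tilde\mu$. Then:
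\begin{enumerate}[label=(\roman*),start=3]
\item\label{iii} The horizontal and vertical flows preserve $\tilde\mu$.
\item\label{iv} If \ref{NA} holds, then $\mu(\gamma(I))=\tilde\mu(\tilde\gamma(I))=0$ for every integral curve $\tilde\gamma:I\to\{h=1\}$ of $\vec h$, periodic or not, where $\gamma=\pi\circ\tilde\gamma$. Property \ref{NA} is automatic when $\triangle_1$ and $\triangle_2$ are elliptic, and in particular in the Riemannian case.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2]{HPT}, except that \ref{NA} does not appear there. It cannot be omitted, by Proposition \ref{counter} below.

\begin{remark}\label{rem_boundary}
As in \cite[Remark 1]{HPT}, the Riemannian factors may have a smooth boundary, with Dirichlet or Neumann conditions. Under \ref{MM}, we then have $\mu(\gamma(\R))=0$ for every $\mu\in\QL(M)$ and every generalized geodesic $\gamma$. By this we mean a pair $(\gamma_1,\gamma_2)$ of generalized geodesics of the factors, with constant speeds that are not both zero.
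\end{remark}

Section \ref{sec_slices} contains the slicing formula. We deduce Theorem \ref{thm1} from it in Section \ref{sec_proof1}, and we prove Theorem \ref{thm2} in Section \ref{sec_proof2}. These proofs do not depend on the appendix, which treats Remark \ref{rem_boundary} and Proposition \ref{counter}.

\subsection{Comments on the assumptions}\label{sec_assumptions}
Examples satisfying \ref{UC}, and the genericity of \ref{MM}, are discussed in \cite[Section 1.3]{HPT}. In \cite{HPT}, Item \ref{ii} is proved under the further assumption {\bf (B)} that each eigenfunction of $\triangle_\ell$ is bounded. It plays no role here.

Property \ref{NA} is used implicitly at the end of the proof of \cite[Lemma 6]{HPT}, where an atom is ruled out by propagating it along the Hamiltonian flow. This is correct away from the characteristic set (see Lemma \ref{lem_atoms}), but points of that set do not move. Subelliptic operators are allowed in \cite{HPT}, and for them the conclusion itself can fail.

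\begin{proposition}\label{counter}
There exist a Laplacian $\triangle_1$ on a circle and a sub-Riemannian Laplacian $\triangle_2$ on a two-dimensional torus, satisfying \ref{MM}, such that $\mu(\gamma(\R))=1$ for some $\mu\in\QL(M)$ and for the projection $\gamma$ of some periodic Hamiltonian curve on $\{h=1\}$.
\end{proposition}

\subsection{Comments on earlier work}
The only proofs of Theorems \ref{thm1} and \ref{thm2} that we know of are those of \cite{HPT}, a paper preceded by the note \cite{HPT20}. We use none of their lemmas, but we keep their starting observation: under \ref{MM}, freezing one variable in an eigenfunction of $\triangle$ gives an eigenfunction of the other factor.

In \cite{HPT}, this observation is turned into an inequality for the functional $\omega\mapsto\inf_\phi\mu_\phi(\omega)$. Items \ref{ii} and \ref{iv} then require estimates on shrinking neighborhoods of a set, uniformly over all eigenfunctions. These occupy \cite[Lemmas 3--6]{HPT}. Here we pass to the limit once, in the \emph{distribution of the slices}, and obtain an identity which applies directly to every Borel set. No neighborhood and no uniform estimate is needed. Taking limits of distributions rather than of functions is the classical idea behind Young measures \cite{Young}.

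Item \ref{iii} rests, as in \cite{HPT}, on the classical commutator argument. We use test operators of order $1-d$, as is usual for microlocal defect measures (introduced in \cite{Gerard}), which avoids fractional powers of a non-elliptic operator.

The mechanisms in the appendix are also known. Radial vector fields are used to exclude concentration at boundary points in \cite{Christianson}, and quantitative bounds at smooth boundaries are given in \cite{ChristiansonToth}. Concentration of sub-Riemannian eigenfunctions on the singular set is studied in depth in \cite{CHT}. We give direct proofs of the two facts that we need.

\section{Preliminary results on slices}\label{sec_slices}

\subsection{On one factor}
For $\ell=1,2$, we set
$$
K_\ell=\{\mu_u\ \mid\ u\text{ is an eigenfunction of }\triangle_\ell\}\ \cup\ \QL(M_\ell)\ \subset\ \Prob(M_\ell).
$$

\begin{lemma}\label{lem_K}
The set $K_\ell$ is compact.
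\end{lemma}

\begin{proof}
We check that $K_\ell$ is the closure of the set of measures $\mu_u$. It is contained in this closure by definition. Conversely, let $\mu_{u_n}\to\nu$, with $\Vert u_n\Vert=1$. If the eigenvalues are unbounded, then $\nu\in\QL(M_\ell)$. Otherwise, a subsequence of $(u_n)$ stays in one eigenspace and converges in $L^2$ to an eigenfunction $u$, and $\nu=\mu_u$.
\end{proof}

\subsection{On a product manifold}
The sections of a set $A\subset M$ are denoted by $A_x=\{y\in M_2\mid (x,y)\in A\}$ and $A^y=\{x\in M_1\mid (x,y)\in A\}$.

\begin{proposition}[Slicing formula]\label{slicing}
Assume \ref{MM} and let $\mu\in\QL(M)$. There exist probability measures $P$ on $M_1\times K_2$ and $P'$ on $K_1\times M_2$ such that, for every Borel set $A\subset M$,
\begin{equation}\label{formula}
\mu(A)=\int\nu(A_x)\,dP(x,\nu)=\int\sigma(A^y)\,dP'(\sigma,y).
\end{equation}
\end{proposition}

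\begin{proof}
By symmetry, it is enough to find $P$. The map $(x,\nu)\mapsto\delta_x\otimes\nu$ is continuous from $M_1\times K_2$ to $\Prob(M)$. Hence\footnote{The function $m\mapsto m(A)$ is Borel on $\Prob(M)$: it is lower semicontinuous for $A$ open, and the general case follows from the monotone class theorem. For $f\in C^0(M)$, we have $\beta(P)(f)=P(F)$, where $F(x,\nu)=\int f(x,y)\,d\nu(y)$ is continuous.}
$$
\beta(P)(A)=\int\nu(A_x)\,dP(x,\nu)
$$
defines a continuous map $\beta:\Prob(M_1\times K_2)\to\Prob(M)$. By Lemma \ref{lem_K}, its domain is compact, so its range is closed. It therefore suffices to show that this range contains $\mu_\phi$ for every normalized eigenfunction $\phi$ of $\triangle$.

By \ref{MM}, $\phi$ is a finite sum $\sum_k u_k\otimes v_k$ in which all the $v_k$ lie in the same eigenspace $E^2_j$. We take the $u_k$ and $v_k$ to be Borel functions. Then the slice $\phi_x=\phi(x,\cdot)$ belongs to $E^2_j$ and is a Borel function of $x$. The probability measure $\Vert\phi_x\Vert^2\,d\rho_1(x)$ is carried by $\{x\mid\phi_x\neq0\}$. Let $P_\phi$ be its image under $x\mapsto(x,\mu_{\phi_x})\in M_1\times K_2$. The Fubini theorem gives
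\[
\mu_\phi(A)=\int_{\{\phi_x\neq 0\}}\mu_{\phi_x}(A_x)\,\Vert\phi_x\Vert^2\,d\rho_1(x)=\beta(P_\phi)(A).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_proof1}
Let $\mu\in\QL(M)$, and let $P$ and $P'$ be as in \eqref{formula}.

\subsection{Proof of \ref{i}}
Every element of $K_\ell$ has full support. For QLs, this is the hypothesis. Since QLs exist and are carried by $\supp(\rho_\ell)$, the measure $\rho_\ell$ has full support, and by \ref{UC} so does every $\mu_u$.

Let $U\subset M_1$ and $V\subset M_2$ be nonempty open sets. By \eqref{formula},
$$
P(U\times K_2)=\mu(U\times M_2)=\int\sigma(U)\,dP'(\sigma,y)>0,
$$
and therefore
\[
\mu(U\times V)=\int_{U\times K_2}\nu(V)\,dP(x,\nu)>0 .\tag*{\qed}
\]

\subsection{Proof of \ref{ii}}
Here every element of $K_\ell$ is absolutely continuous with respect to $\rho_\ell$. Let $A$ be a Borel set with $\rho(A)=0$. By the Fubini theorem, the Borel set $N=\{x\in M_1\mid\rho_2(A_x)>0\}$ is $\rho_1$-null. By \eqref{formula},
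$$
P(N\times K_2)=\mu(N\times M_2)=\int\sigma(N)\,dP'(\sigma,y)=0 .
$$
For $x\notin N$, we have $\nu(A_x)=0$ for all $\nu\in K_2$. Hence $\mu(A)=\int\nu(A_x)\,dP(x,\nu)=0$.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec_proof2}

\subsection{Proof of \ref{iii}}
Let $(\phi_n)$ be a sequence of eigenfunctions defining $\tilde\mu$. The next lemma does not use the product structure. Its proof needs only the basic pseudodifferential calculus of \cite[Section 18.1]{Hormander3}.

\begin{lemma}\label{lem_inv}
Let $D$ be a formally self-adjoint differential operator of order $d$ whose principal symbol $p$ satisfies $\{p,h\}=0$. If $D\phi_n=c_n\phi_n$ in the sense of distributions, with $c_n\in\R$, then the flow $\Phi_t$ of $\vec p$ preserves the restriction of $\tilde\mu$ to $\{h=1\}$.
\end{lemma}

\begin{proof}
Let $b\in C_c^\infty(\{h=1\})$. Extend it to $T^*M\setminus0$ as a homogeneous function of degree $1-d$ vanishing on $\Sigma$. Let $B$ be a classical operator of order $1-d$ with principal symbol $b$, microlocally supported in $\supp(b)$. By elliptic regularity, the wave front set of $\phi_n$ lies in $\Sigma$, so $B\phi_n$ is smooth. Hence
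$$
\langle DB\phi_n,\phi_n\rangle=c_n\langle B\phi_n,\phi_n\rangle=\langle BD\phi_n,\phi_n\rangle .
$$
The operator $i[D,B]$ has order $0$ and principal symbol $\vec p\,b$, so letting $n\to+\infty$ gives $\tilde\mu(\vec p\,b)=0$. Since $\vec p$ is tangent to $\{h=1\}$, we may apply this to $b\circ\Phi_t$, as long as $\Phi_{-t}$ is defined on the support of $b$ in $\{h=1\}$. We obtain $\frac{d}{dt}\tilde\mu(b\circ\Phi_t)=0$.
\end{proof}

The three flows fix $S\Sigma$ pointwise, so only $\{h=1\}$ matters. The choice $D=\triangle$ gives the invariance under the Hamiltonian flow. Under \ref{MM}, each $\phi_n$ lies in some $E^1_i\otimes E^2_j$. We may thus also choose $D=\triangle_1\otimes\mathrm{id}$ or $D=\mathrm{id}\otimes\triangle_2$, which gives \ref{iii}.\qed

\subsection{Proof of \ref{iv}}\label{sec_iv}
By \ref{NA} and the smoothness of $\rho_\ell$, no element of $K_\ell$ has an atom. Hence, by \eqref{formula},
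\begin{equation}\label{countable}
\mu(A)=0\quad\text{if $A$ is Borel and all its sections $A_x$ are countable.}
\end{equation}
Write $\gamma=(\gamma_1,\gamma_2)$. Up to exchanging the factors, $h_1$ is a positive constant along $\tilde\gamma$. The Euler identity $\xi_1\cdot\partial_{\xi_1}h_1=d\,h_1$ shows that $\dot\gamma_1=\partial_{\xi_1}h_1$ never vanishes. Each set $\gamma_1^{-1}(x)$ is thus discrete, hence countable. So \eqref{countable} applies to the $\sigma$-compact set $A=\gamma(I)$, and
$$
\tilde\mu(\tilde\gamma(I))\leq\tilde\mu\big(\pi^{-1}(\gamma(I))\big)=\mu(\gamma(I))=0 .
$$
The last assertion of \ref{iv} is the case of an empty characteristic set in the following lemma.

\begin{lemma}\label{lem_atoms}
If a microlocal QL $\tilde\nu$ of $\triangle_\ell$ does not charge the characteristic set of $\triangle_\ell$, then its projection onto $M_\ell$ has no atom.
\end{lemma}

\begin{proof}
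Let $y\in M_\ell$ and let $F$ be a compact subset of $T_y^*M_\ell\cap\{h_\ell=1\}$. By the Euler identity, $\vec h_\ell$ is nowhere tangent to $T^*_yM_\ell$ on $F$. Hence its flow satisfies $\Phi_t(F)\cap F=\emptyset$ for $0<t\leq\varepsilon$, for some $\varepsilon>0$. The sets $\Phi_t(F)$, $0\leq t\leq\varepsilon$, are then pairwise disjoint, and they all have the same mass by Lemma \ref{lem_inv} applied on $M_\ell$. Thus $\tilde\nu(F)=0$. Countably many such sets $F$ cover $T_y^*M_\ell\cap\{h_\ell=1\}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Remark \ref{rem_boundary}}
Say that $\gamma_1$ has positive speed. By the definition of generalized bicharacteristics \cite[Definition 24.3.7]{Hormander3}, it is continuous and has a nonzero right derivative at every time. Each point of $\gamma_1^{-1}(x)$ is therefore isolated from the right, and this set is countable. Since Proposition \ref{slicing} holds on compact metric spaces, the argument of Section \ref{sec_iv} applies once \ref{NA} is checked.

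Let $\nu=\lim\mu_u$ be a local QL of $M_\ell$, where $u$ runs through a sequence of normalized eigenfunctions with eigenvalues $\kappa\to+\infty$. These are smooth up to the boundary and satisfy $\Vert\nabla u\Vert^2=\kappa$. For every smooth $w$, vanishing on $\partial M_\ell$ in the Dirichlet case, we have
\begin{equation}\label{green}
\int\langle\nabla u,\nabla w\rangle\,d\rho_\ell=\kappa\int u\overline w\,d\rho_\ell .
\end{equation}
Taking $w=fu$ with $f$ smooth shows that the probability measures $\kappa^{-1}\vert\nabla u\vert^2\rho_\ell$ also converge to $\nu$. Next, let $X$ be a real smooth vector field tangent to $\partial M_\ell$, and take $w=Xu+\frac12(\div X)u$. Then $\Re(u\overline w)=\frac12\div(\vert u\vert^2X)$ and
$$
\Re\langle\nabla u,\nabla w\rangle=\Re\langle\nabla_{\nabla u}X,\nabla u\rangle+\tfrac12\div(\vert\nabla u\vert^2X)+\mathrm{O}(\vert u\vert\,\vert\nabla u\vert).
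$$
The divergences integrate to zero, so \eqref{green} gives $\int\Re\langle\nabla_{\nabla u}X,\nabla u\rangle\,d\rho_\ell=\mathrm{O}(\kappa^{1/2})$. Let $m_X$ be the smallest eigenvalue of the symmetric part of $\nabla X$, which is a continuous function on $M_\ell$. Dividing by $\kappa$ and passing to the limit, we get $\int m_X\,d\nu\leq0$.

Fix $y\in M_\ell$ and coordinates $z$ centered at $y$, in which the boundary is a coordinate hyperplane if $y\in\partial M_\ell$. Take $X_r=\chi(z/r)\sum_kz_k\partial_{z_k}$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. As $r\to0$, the functions $m_{X_r}$ are uniformly bounded, equal $1$ at $y$, and tend to $0$ elsewhere. Dominated convergence gives $\nu(\{y\})=0$.\qed

\subsection{Proof of Proposition \ref{counter}}
On $M_2=(\R/2\pi\Z)^2$, with the normalized Lebesgue measure, set
$$
g(y)=(2-\cos y_1-\cos y_2)^2,\qquad X=\partial_{y_1},\qquad Y=g\,\partial_{y_2},
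$$
and let $\triangle_2$ be the Friedrichs extension of $X^*X+Y^*Y$. This operator is elliptic outside $y=0$. Since $\partial_{y_1}^4g(0)\neq0$, the iterated brackets of $X$ and $Y$ span the tangent space everywhere. By \cite{Hormander67}, there are then $\varepsilon,C>0$ such that $\Vert f\Vert_{H^\varepsilon}\leq C(\Vert Xf\Vert+\Vert Yf\Vert+\Vert f\Vert)$ for all smooth $f$. Hence $\triangle_2$ has a compact resolvent. Let $(u_j)_{j\geq1}$ be an orthonormal eigenbasis, with eigenvalues $0\leq\kappa_1\leq\kappa_2\leq\cdots$.

\paragraph{The Dirac mass $\delta_0$ is a local QL of $M_2$.}
For $n\geq1$, consider the $n^4$ functions $\sin(ny_1)\sin(kny_2)$, $1\leq k\leq n^4$, on the square $[0,\pi/n]^2$, extended by zero. They lie in $H^1(M_2)$, hence in the form domain. On this square we have $g\leq\pi^4n^{-4}$, so every $f$ in their span satisfies $\Vert Xf\Vert=n\Vert f\Vert$ and $\Vert Yf\Vert\leq\pi^4n\Vert f\Vert$. By the min-max principle, $\kappa_{n^4}\leq(1+\pi^8)n^2$. Thus $\kappa_j=\mathrm{O}(j^{1/2})$, and
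$$
\sum_j(1+\kappa_j)^{-2}=+\infty .
$$
Now let $\chi$ be a smooth function vanishing near $0$. By interior elliptic regularity, $\chi(1+\triangle_2)^{-1}$ is bounded from $L^2$ to $H^2$. In dimension two, the inclusion of $H^2$ in $L^2$ is Hilbert--Schmidt, so
$$
\sum_j(1+\kappa_j)^{-2}\Vert\chi u_j\Vert^2<+\infty .
$$
Hence $\liminf_j\Vert\chi u_j\Vert=0$. For each $m\geq1$, apply this to a function $\chi$ equal to $1$ outside the ball $B(0,1/m)$. We find $j_m\geq m$ such that $\mu_{u_{j_m}}(B(0,1/m))\geq1-1/m$, and thus $\mu_{u_{j_m}}\to\delta_0$.

\paragraph{The product.}
Let $M_1=\R/2\pi\Z$, with the normalized Lebesgue measure, and let $\triangle_1=-s\,\partial_x^2$. We choose $s>0$ different from the countably many numbers $(\kappa_j-\kappa_{j'})/(n^2-n'^2)$, where $n\neq n'$ are nonnegative integers. Then \ref{MM} holds. The eigenfunctions $1\otimes u_{j_m}$ show that $\mu=\rho_1\otimes\delta_0$ belongs to $\QL(M)$. Finally, $h=s\xi^2+\eta_1^2+g(y)^2\eta_2^2$, and
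$$
\tilde\gamma(t)=(x,\xi,y,\eta)(t)=(2\sqrt s\,t,\ 1/\sqrt s,\ 0,\ 0)
$$
is a periodic Hamiltonian curve on $\{h=1\}$. Its projection is $M_1\times\{0\}$, which has $\mu$-measure $1$.\qed

\begin{thebibliography}{99}
\small

\bibitem{Billingsley}
P. Billingsley, \textit{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{Christianson}
H. Christianson, \textit{A one point non-concentration estimate for Laplace eigenfunctions on polygons}, arXiv:1808.03332.

\bibitem{ChristiansonToth}
H. Christianson, J. A. Toth, \textit{Non-concentration estimates for Laplace eigenfunctions on compact $C^\infty$ manifolds with boundary}, arXiv:2412.17935.

\bibitem{CHT}
Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, \textit{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920.

\bibitem{Gerard}
P. G\'erard, \textit{Microlocal defect measures}, Comm. Partial Differential Equations {\bf 16} (1991), 1761--1794.

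\bibitem{Hormander67}
L. H\"ormander, \textit{Hypoelliptic second order differential equations}, Acta Math. {\bf 119} (1967), 147--171.

\bibitem{Hormander3}
L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HPT20}
E. Humbert, Y. Privat, E. Tr\'elat, \textit{Observability for generalized Schr\"odinger equations and quantum limits on product manifolds}, arXiv:2003.03094.

\bibitem{HPT}
E. Humbert, Y. Privat, E. Tr\'elat, \textit{Quantum Limits on product manifolds}, arXiv:2202.04379 (2022). Statements and numbering are quoted from this version.

\bibitem{Young}
L. C. Young, \textit{Lectures on the Calculus of Variations and Optimal Control Theory}, Saunders, 1969.

\end{thebibliography}

\end{document}
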